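\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{case}{Case}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Beating the $\frac13-\frac23$ Bound for Randomized Sorting of All Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\frac13-\frac23$ Conjecture was posed in order to show that a poset $P$ with $e(P)$ linear extensions can be sorted with $\log_{3/2}e(P)\approx1.7095\log_2e(P)$ comparisons. The recent computer-assisted proof of the conjecture by Aguilera (2026) gives essentially this bound. We go below it for zero-error randomized algorithms: every finite poset can be sorted with at most
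\[1.65\log_2e(P)\]
expected comparisons, whatever the hidden order. No constant smaller than $1.4404\ldots$ is possible. The algorithm is an insertion sort whose order of insertion depends only on $P$. Its analysis uses neither balanced pairs nor a computer.

A deterministic version uses at most $1.82\log_2e(P)$ comparisons. The best constant previously proved without a computer was about $2.14$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\begin{definition}
To \emph{sort} a finite poset $P$ is to identify a hidden linear extension of $P$ by comparing pairs of elements. Let $C(P)$ be the least worst-case number of comparisons of a deterministic algorithm. Let $R(P)$ be the least $r$ such that some randomized algorithm never errs and makes at most $r$ comparisons in expectation on \emph{every} linear extension.
\end{definition}

Write $e(P)$ for the number of linear extensions of $P$, and take all unmarked logarithms in base $2$. Then $\log e(P)\le R(P)\le C(P)$. How good this information-theoretic bound is has been asked since the work of Kislitsyn \cite{kislitsyn}, Fredman \cite{fredman} and Linial \cite{linial}. Fredman proved that $C(P)\le\log e(P)+2|P|$. The best bounds of the form $c\log e(P)$ have all come from the following parameter.

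\begin{definition}
The \emph{balance constant} $\delta(P)$ is the largest $\delta$ for which some two elements appear in each of their two orders in at least $\delta e(P)$ linear extensions.
\end{definition}

If $\delta(P)\ge\delta$ whenever $P$ is not a chain, then repeatedly comparing a best pair gives $c=1/\log\frac1{1-\delta}$. In this way Kahn and Saks \cite{ks} obtained $c<2.18$, and Brightwell, Felsner and Trotter \cite{bft} obtained $c<2.15$. Aires, Chan, Pak and Panova \cite{acpp} improved the latter result by a very small amount. The $\frac13-\frac23$ Conjecture, that one may take $\delta=\frac13$, corresponds to $c=1/\log\frac32=1.7095\ldots$.

Sah \cite{sah} showed that at width $2$, outside an explicit family with $\delta(P)=\frac13$, one has $\delta(P)\ge0.33876\ldots$. He conjectured that some such gap exists at every width. Aguilera \cite{aguilera} has now proved both conjectures, with a gap of $10^{-8}$, by an argument that includes more than fourteen thousand machine-checked cases. As far as we know, the resulting constant $1.7095\ldots$ is the best available for both $C(P)$ and $R(P)$.

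The true constant is expected to be smaller. Let $\varphi=\frac{1+\sqrt5}2$.

\begin{conjecture}\label{conj:golden}
Every finite poset satisfies $C(P)\le\log_\varphi e(P)=1.4404\ldots\log e(P)$.
\end{conjecture}

This constant would be optimal, even for $R(P)$. Linial \cite{linial} proved Conjecture~\ref{conj:golden} at width $2$. It follows from Peczarski's Gold Partition Conjecture, which is known for semiorders \cite{pec06}, for $6$-thin posets \cite{pec08}, and for posets with at most $14$ elements \cite{gupta}.

We do not prove Conjecture~\ref{conj:golden}. Our main result shows that, once randomization is allowed, every poset can be sorted faster than the $\frac13-\frac23$ bound guarantees.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Every finite poset $P$ satisfies
\[R(P)\le1.65\log e(P).\]
\end{restatable}

To reach this constant through balanced pairs one would need $\delta\ge0.343$. Even Sah's width $2$ bound, if it were extended to all widths, would give only $1.675\ldots$. Our proof looks for no balanced pair. It allows individual comparisons to be nearly uninformative, and pays for them from a second budget of total size $0.49\log e(P)$.

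The same method also works without randomness, at some loss.

\begin{theorem}\label{thm:det}
Every finite poset satisfies $C(P)\le1.82\log e(P)$. This is achieved by an insertion sort whose order of insertion depends only on $P$.
\end{theorem}

This constant is weaker than the one that follows from \cite{aguilera}, but its proof is short and can be checked by hand.

Several ingredients have earlier sources. Insertion sort in which each position is weighted by its number of completions is due to Fredman \cite{fredman}. Other insertion and merging algorithms, with larger constants but efficient implementations, appear in \cite{cfjjm,hrr}; we count comparisons only. Our random choice between the two ends of a median slot is the rule of Burnashev and Zigangirov \cite{bz} for noisy search. The deterministic search uses the two-comparison step of Linial \cite{linial}. The one outside result that we use is an inequality of Fishburn \cite{fishburn}, whose consequences for waiting times are also exploited in \cite[Section~1.3]{aguilera}. What is new is the order of insertion, the second budget that it provides, and the inequalities that tie the two together.

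Section~\ref{sec:slots} defines the order of insertion and proves the inequalities for the weights. Section~\ref{sec:random} proves Theorem~\ref{thm:main}, and Section~\ref{sec:det} proves Theorem~\ref{thm:det}. Section~\ref{sec:further} recalls the lower bound and lists some questions. A few estimates in one real variable are checked in Appendix~\ref{app}.

\section{Slot-Counting Interpretation of Insertion}\label{sec:slots}

\subsection{The Interpretation}
Subsets of a poset carry the induced order, and $e(\varnothing)=1$. A \emph{filter} is an upward closed subset. We write $Q+x$ and $Q-x$ for adding and removing an element.

\begin{definition}
The \emph{window} of a minimal element $x$ of a poset $Q$ is
\[\omega_Q(x)=\frac{e(Q)}{e(Q-x)}\ge1.\]
\end{definition}

Thus $x$ comes first in a uniformly random linear extension of $Q$ with probability $1/\omega_Q(x)$. Fishburn \cite{fishburn} proved that any two filters $G,G'$ of a finite poset satisfy
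\begin{equation}\label{eq:fishburn}
e(G\cup G')\,e(G\cap G')\ge e(G)\,e(G').
\end{equation}
A short proof is given in \cite[Lemmas 1.1 and 1.2]{aguilera}. We need two consequences; see \cite{cp} for related inequalities.

\begin{lemma}\label{lem:window}
Let $x$ be a minimal element of $Q$.
\begin{enumerate}
\item[(i)] If $G$ is a filter of $Q$ containing $x$, then $\omega_G(x)\le\omega_Q(x)$.
\item[(ii)] If $x<x'$ and $x'$ is minimal in $Q-x$, then $\omega_Q(x)\le\omega_{Q-x}(x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply \eqref{eq:fishburn} to $G$ and $Q-x$.

For (ii), take a uniformly random linear extension of $Q-x$. The mean number of places where $x$ can be inserted is $\omega_Q(x)$. All these places precede $x'$, so $\omega_Q(x)$ is at most the expected position of $x'$. Given any initial segment that avoids $x'$, the rest is a uniformly random linear extension of a filter. By (i), the element $x'$ comes next with probability at least $1/\omega_{Q-x}(x')$. Hence its expected position is at most $\omega_{Q-x}(x')$.
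\end{proof}

From now on fix a poset $P$ with $n$ elements. We choose the order of insertion backwards.

\begin{definition}\label{def:order}
Put $F_n=\varnothing$. For $t=n,\ldots,1$, let $x_t$ be a maximal element of $P\setminus F_t$ for which $e(F_t+x_t)$ is largest, and put
\[F_{t-1}=F_t+x_t,\qquad w_t=\frac{e(F_{t-1})}{e(F_t)}.\]
Also put $w_0=1$.
\end{definition}

Each $F_t=\{x_{t+1},\ldots,x_n\}$ is a filter, each $w_t$ is at least $1$, and
\begin{equation}\label{eq:budget}
\sum_{t=1}^n\log w_t=\log e(P).
\end{equation}

Our algorithms insert $x_1,\ldots,x_n$ in turn into a sorted list. Suppose that $x_1,\ldots,x_t$ have been sorted as $s_1,\ldots,s_t$, where $0\le t<n$. Let $H$ be the poset obtained from $P$ by adding the relations $s_1<\cdots<s_t$. No element of $F_t$ lies below any $s_i$. It follows that $H$ and $P$ induce the same order on $F_t$, and also on $F_t+s_t$ when $t\ge1$.

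Let $y=x_{t+1}$. Let $b$ be the largest index with $s_b<y$ in $P$, or $b=0$ if there is none.

\begin{definition}
For $b\le j\le t$, we say that $y$ lies in \emph{slot} $j$ if exactly $j$ of $s_1,\ldots,s_t$ precede it. The \emph{mass} $M_j>0$ is the number of linear extensions of $H$ with $y$ in slot $j$. We write $M=M_b+\cdots+M_t=e(H)$.
\end{definition}

Comparing $y$ with $s_i$ reveals whether its slot is smaller than $i$. If the true slot is $j$, then the next poset $H$ has $M_j$ linear extensions. So if $p_{t+1}=M_j/M$, then for every hidden order
\begin{equation}\label{eq:information}
\sum_{t=1}^n\log\frac1{p_t}=\log e(P).
\end{equation}
We will charge the cost of the insertions partly to \eqref{eq:information} and partly to \eqref{eq:budget}.

When $b=t$ no comparison is needed, so assume $b<t$. Put $u=s_t$ and $F=F_{t+1}$, and define
\[w=w_{t+1}=\omega_{F+y}(y),\qquad V=\omega_{F+u}(u),\qquad W=\omega_{F+y+u}(u).\]

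\begin{proposition}\label{prop:VW}
We have $1\le V\le w$, $V\le W\le w_t$, and $Ww\ge V+w$.
\end{proposition}
\begin{proof}
The element $u$ is maximal in $P\setminus F_t$. Since $b<t$, it is incomparable with $y$, and so it is also maximal in $P\setminus F_{t+1}$. Hence $u$ was a candidate in Definition~\ref{def:order} when $x_t$ and $x_{t+1}$ were chosen. This gives $W\le w_t$ and $V\le w$. Lemma~\ref{lem:window}(i) gives $V\le W$. Finally, counting the linear extensions that begin with $y$ or with $u$ shows that $e(F+y+u)\ge e(F+u)+e(F+y)$. Now divide by $e(F)$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $G$ be a filter of $H$ that meets $\{s_1,\ldots,s_t\}$, and let $s_i$ be the lowest element of the intersection. Then $\omega_G(s_i)\le W$. If $y\notin G$, then $\omega_G(s_i)\le V$.
\end{proposition}
\begin{proof}
Remove $s_i,\ldots,s_{t-1}$ one at a time. Lemma~\ref{lem:window}(ii) gives $\omega_G(s_i)\le\omega_{G'}(u)$, where $G'=(G\cap F_t)+u$. The set $G'$ is a filter of $F+y+u$, and it is a filter of $F+u$ if $y\notin G$. Apply Lemma~\ref{lem:window}(i).
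\end{proof}

\subsection{Slot-Counting Inequalities}
A slot that carries nearly all of the mass is expensive to confirm and yields little information. We now show that this can happen only when the windows are large.

Fix a slot $j$. For $\tau\ge0$, let $\pi_\tau$ count the linear extensions of $H$ in which $y$ lies in slot $j$ and exactly $\tau$ elements lie between $s_j$ and $y$. When $j=0$, we count the elements before $y$ instead. Thus $M_j=\sum_\tau\pi_\tau$.

\begin{lemma}\label{lem:pi}
If $j>b$, then $M_{j-1}\ge\pi_0$. If $j=t$, then $M_t\le w\pi_0$. If $j<t$, then
\begin{align}
\pi_{\tau+1}&\le\Big(1-\frac1V\Big)\pi_\tau\qquad(\tau\ge0),\label{eq:decay}\\
M_{j+1}&\ge\frac1V\sum_\tau(\tau+1)\pi_\tau,\label{eq:next}\\
M_j+\cdots+M_t&\ge\sum_\tau\Big(\frac W{W-1}\Big)^{\tau+1}\pi_\tau.\label{eq:tail}
\end{align}
\end{lemma}
\begin{proof}
If $j>b$, then $s_j$ and $y$ are incomparable in $H$. Exchanging them when they are adjacent proves the first claim.

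Let $\mathcal P_\tau$ be the set of initial segments of linear extensions of $H$ that contain $s_1,\ldots,s_j$ and no other $s_i$, avoid $y$, and have exactly $\tau$ elements after $s_j$ (in total, if $j=0$). For $\rho\in\mathcal P_\tau$, let $G_\rho$ be the filter of remaining elements. Then $y$ is minimal in $G_\rho$, and
\[\pi_\tau=\sum_{\rho\in\mathcal P_\tau}e(G_\rho-y),\qquad M_j+\cdots+M_t=\sum_{\rho\in\mathcal P_0}e(G_\rho).\]
If $j=t$, then $G_\rho$ is a filter of $F+y$. Lemma~\ref{lem:window}(i) gives $e(G_\rho)\le w\,e(G_\rho-y)$, which proves the second claim.

Now let $j<t$ and $s=s_{j+1}$. By Proposition~\ref{prop:chain},
\begin{equation}\label{eq:rates}
e(G_\rho-y-s)\ge\frac{e(G_\rho-y)}V,\qquad e(G_\rho-s)\ge\frac{e(G_\rho)}W.
\end{equation}
Each member of $\mathcal P_{\tau+1}$ is obtained from some $\rho\in\mathcal P_\tau$ by appending a minimal element $z\ne y,s$ of $G_\rho$. Sorting the linear extensions of $G_\rho-y$ by their first element, we get
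\[\sum_ze(G_\rho-y-z)\le e(G_\rho-y)-e(G_\rho-y-s).\]
Together with \eqref{eq:rates}, this proves \eqref{eq:decay}.

By \eqref{eq:rates}, at least $\pi_\tau/V$ of the linear extensions counted by $\pi_\tau$ have $s$ directly after $y$. In each of them, move $s$ to any of the $\tau+1$ places after $s_j$ and before $y$. The result is a linear extension with $y$ in slot $j+1$. We recover the original by putting $s$ back directly after $y$. This proves \eqref{eq:next}.

Finally, put $Z_\tau=\sum_{\rho\in\mathcal P_\tau}e(G_\rho)$. The element that follows $\rho$ is $y$, or $s$, or something else. So \eqref{eq:rates} gives $Z_\tau\ge\pi_\tau+Z_\tau/W+Z_{\tau+1}$. Since $W>1$ by Proposition~\ref{prop:VW}, this says that $Z_\tau\ge\frac W{W-1}(\pi_\tau+Z_{\tau+1})$. Iterating proves \eqref{eq:tail}.
\end{proof}

We will use Lemma~\ref{lem:pi} through the function
\[\Phi(z)=\min\Big\{\frac53+\frac4{3z},\ \min_{k\ge3}\Big(1+\frac1k+\frac{k+1}{2z}\Big)\Big\},\qquad z\ge1,\]
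where $k$ runs over integers. Put
\[U=\min\{V,\max\{W-1,1\}\}.\]

\begin{lemma}[Mass Lemma]\label{lem:mass}
We have $M_{t-1}\ge M_t/w$. If $j<t$, then every slot adjacent to $j$ has mass at least $M_j/V$. If $b<j<t$, then
\[\frac{M_{j-1}+M_j+M_{j+1}}{M_j}\ge\Phi(V)\qquad\text{and}\qquad\frac M{M_j}\ge\Phi(U).\]
\end{lemma}
\begin{proof}
The first two claims follow from Lemma~\ref{lem:pi}, since \eqref{eq:decay} gives $M_j\le V\pi_0$.

Let $b<j<t$, and rescale so that $M_j=1$. By \eqref{eq:decay}, the sequence $(\pi_\tau)$ is nonincreasing. It is therefore a convex combination of the uniform distributions on the sets $\{0,\ldots,k-1\}$ with $k\ge1$.

Put $x=1/V$. By Lemma~\ref{lem:pi}, the first ratio is at least
\[\Sigma=\pi_0+1+x\sum_\tau(\tau+1)\pi_\tau.\]
For the $k$th uniform distribution, this expression equals $1+\frac1k+\frac{(k+1)x}2$. When $x\le\frac13$, the values at $k=1,2$ are at least the value $\frac43+2x$ at $k=3$. So $\Sigma\ge\Phi(V)$ in this case.

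When $x>\frac13$, we use the two bounds
\[\sum_\tau(\tau+1)\pi_\tau\ge2-\pi_0,\qquad\sum_\tau(\tau+1)\pi_\tau\ge3-2\pi_0-\pi_1\ge3-(3-x)\pi_0.\]
They give
\[\Sigma-1-2x\ge\max\big\{(1-x)\pi_0,\ x+(1-3x+x^2)\pi_0\big\}.\]
Both terms equal $\frac{1-x}{2-x}$ at $\pi_0=\frac1{2-x}$. Use the first term when $\pi_0$ is larger than this, and the second, which is affine in $\pi_0$, when it is smaller. We get
\[\Sigma\ge1+2x+\min\Big\{x,\frac{1-x}{2-x}\Big\}.\]
This is at least $\frac43+2x$ for $\frac13<x\le\frac12$, and at least $\frac53+\frac43x$ for $\frac12\le x\le1$. Again $\Sigma\ge\Phi(V)$.

If $U=V$, this also bounds the second ratio. Otherwise put $x=1/U=\min\{1,\frac1{W-1}\}$, so that $\frac W{W-1}\ge1+x$. By Lemma~\ref{lem:pi},
\[M\ge\pi_0+\sum_\tau(1+x)^{\tau+1}\pi_\tau.\]
For the $k$th uniform distribution, the right side is $\frac1k\sum_{i=0}^k(1+x)^i$. At $k=1$ this is $2+x\ge\frac53+\frac43x$. At $k=2$ it is $\frac32+\frac32x+\frac12x^2\ge\frac43+2x$. For $k\ge3$ it is at least $1+\frac1k+\frac{(k+1)x}2$, by Bernoulli's inequality. Hence $M\ge\Phi(U)$.
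\end{proof}

\section{Bounding \texorpdfstring{$R(P)$}{R(P)}}\label{sec:random}

This section proves the main theorem.

\thmmain*

We fix the constants
\[A=1.16,\qquad\beta_1=0.21,\qquad\beta_2=0.28,\qquad\gamma=\tfrac18.\]
They are chosen to satisfy the following estimates, which are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:numbers}
For all $z\ge1$ and $0\le\alpha\le1$,
\begin{align}
(A+\beta_1)\log(1+1/z)+\beta_2\log z&\ge1,\label{eq:N1}\\
A\log(1+1/z)+(\beta_1+\beta_2)\log z&\ge1.09,\label{eq:N2}\\
A\log\Phi(z)+\beta_1\log(z+1)+\beta_2\log z&\ge2,\label{eq:N3}\\
2A-2+\alpha-A\log(1+\alpha)&\ge\gamma.\label{eq:N4}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the hidden order, and consider the insertion of $y=x_{t+1}$ with $b<t$. We describe a randomized search which finds the true slot $j$ with at most
\begin{equation}\label{eq:goal}
A\log\frac M{M_j}+a\quad\text{expected comparisons, where}\quad a=\beta_1\log W+\beta_2\log w.
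\end{equation}
This suffices. By Proposition~\ref{prop:VW}, the expected cost of inserting $x_{t+1}$ is then at most
\[A\log\frac1{p_{t+1}}+\beta_1\log w_t+\beta_2\log w_{t+1},\]
and this bound holds trivially when $b=t$. Summing over $t$ and using \eqref{eq:budget} and \eqref{eq:information} gives $(A+\beta_1+\beta_2)\log e(P)=1.65\log e(P)$.

The search keeps an interval $I$ of slots that contains $j$. It starts from $I_0=\{b,\ldots,t\}$ and works in rounds until $I=\{j\}$. Write $m=M(I)$ for the total mass of $I$. The \emph{pivot} of $I$ is the least $i\in I$ such that the masses $M^-$ and $M^+$ of the parts of $I$ below and above $i$ are both at most $m/2$. A round is carried out as follows.
\begin{itemize}
\item If $i$ is an end of $I$, make the one comparison that separates $i$ from the rest of $I$.
\item Otherwise define $\alpha\in[0,1]$ by
\[M^+=\frac m2-\alpha M_i,\qquad M^-=\frac m2-(1-\alpha)M_i.\]
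Cut $I$ just below $i$ with probability $\alpha$, and just above $i$ with probability $1-\alpha$. Each cut takes one comparison. If $M_i\ge m/4$ and the surviving interval contains $i$, make the other cut as well.
\end{itemize}

For an interval $I$ containing $j$, define its \emph{excess}
\[D(I)=(\text{expected number of comparisons starting from }I)-A\log\frac{M(I)}{M_j}.\]
Then $D(\{j\})=0$, and our goal is $D(I_0)\le a$. Suppose that the first round on $I$ makes $N$ comparisons and leaves the interval $I'$, of mass $m'$. Then
\begin{equation}\label{eq:recursion}
D(I)=\mathbb E\Big[N-A\log\frac m{m'}\Big]+\mathbb E\,D(I').
\end{equation}

\begin{lemma}[Gain Lemma]\label{lem:gain}
If $|I|\ge2$ and $j$ is not the pivot of $I$, then $D(I)\le\mathbb E\,D(I')-\gamma$.
\end{lemma}
\begin{proof}
If the pivot $i$ is an end of $I$, then $N=1$ and $m'\le m/2$. So the first term of \eqref{eq:recursion} is at most $1-A<-\gamma$.

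Otherwise assume $j<i$; the case $j>i$ is symmetric. If $M_i<m/4$, then $N=1$ and
\[\mathbb E\,m'=M^-+(1-\alpha)M_i=\frac m2.\]
By Jensen's inequality, the first term is again at most $1-A$.

If $M_i\ge m/4$, then $\mathbb EN=2-\alpha$ and $m'=M^-\le(1+\alpha)m/4$. The first term is then at most $2-\alpha-2A+A\log(1+\alpha)$, which is at most $-\gamma$ by \eqref{eq:N4}.
\end{proof}

Let $\nu M_j$ be the least mass of a slot of $I_0$ adjacent to $j$, and put
\[\varepsilon=\max\{0,\,1-A\log(1+\nu)\}.\]
We bound $D(I)$ for $|I|\ge2$ according to the position of $j$ in $I$.

\begin{case}\label{case:end}
If $j$ is an end of $I$, then $D(I)\le\varepsilon$. If moreover $j$ is not the pivot, then $D(I)\le\varepsilon-\gamma$.
\end{case}
\begin{proof}
If $j$ is the pivot, then one comparison finishes the search. Since $m\ge(1+\nu)M_j$, we get $D(I)\le\varepsilon$. Otherwise $j$ is an end of $I'$, and $D(I')\le\varepsilon$ by induction on $|I|$. Apply Lemma~\ref{lem:gain}.
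\end{proof}

\begin{case}\label{case:light}
If $j$ is the pivot, is not an end of $I$, and $M_j<m/4$, then $D(I)\le\varepsilon+0.09$.
\end{case}
\begin{proof}
Here $N=1$ and $j$ is an end of $I'$. Both $M^-$ and $M^+$ are at least $m/2-M_j>M_j$, so $j$ is not the pivot of $I'$. Case~\ref{case:end} gives $D(I')\le\varepsilon-\gamma$. Also
\[\mathbb E\,m'=\alpha(M_j+M^+)+(1-\alpha)(M_j+M^-)=\frac m2+2\alpha(1-\alpha)M_j<\frac{5m}8.\]
By \eqref{eq:recursion} and Jensen's inequality,
\[D(I)\le1-A\log\tfrac85+\varepsilon-\gamma<\varepsilon+0.09.\qedhere\]
\end{proof}

\begin{case}\label{case:heavy}
If $j$ is the pivot, is not an end of $I$, and $M_j\ge m/4$, then
\[D(I)=2-A\log\frac m{M_j}\le2-A\log\Phi(V).\]
\end{case}
\begin{proof}
The round makes two comparisons and finishes the search. Since $I$ contains $j-1$ and $j+1$, the inequality follows from Lemma~\ref{lem:mass}.
\end{proof}

\begin{case}\label{case:other}
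If $j$ is neither the pivot nor an end of $I$, then
\[D(I)\le\max\{\varepsilon+0.09,\ 2-A\log\Phi(V)\}-\gamma.\]
\end{case}
\begin{proof}
By the preceding cases and induction on $|I|$, the maximum is an upper bound for $D(I')$. Apply Lemma~\ref{lem:gain}.
\end{proof}

It remains to compare these bounds with $a$. By Proposition~\ref{prop:VW}, we have $w\ge V$ and $Ww\ge V\max\{2,V\}$. Writing $a=\beta_1\log(Ww)+(\beta_2-\beta_1)\log w$, we obtain
\begin{equation}\label{eq:allowance}
a\ge\beta_1\log\max\{2,V\}+\beta_2\log V.
\end{equation}

First suppose that $j=t$. Then $\nu\ge1/w$ by Lemma~\ref{lem:mass}, and $W\ge1+1/w$ by Proposition~\ref{prop:VW}. So \eqref{eq:N1} gives $\varepsilon\le a$, and Case~\ref{case:end} gives $D(I_0)\le a$.

Next suppose that $j<t$, so that $\nu\ge1/V$. By \eqref{eq:allowance}, we have both $a\ge\beta_1>0.09$ and $a\ge(\beta_1+\beta_2)\log V$. Hence \eqref{eq:N2} gives
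\[\varepsilon+0.09\le a.\]
This settles Cases~\ref{case:end} and~\ref{case:light} for $I_0$.

If $I_0$ falls under Case~\ref{case:heavy}, then $D(I_0)\le2-A\log\Phi(U)$ by Lemma~\ref{lem:mass}. By \eqref{eq:N3}, it is enough to show that
\[\beta_1\log(U+1)+\beta_2\log U\le a.\]
For $W\ge2$ this holds because $U+1\le W$ and $U\le w$. For $W<2$ we have $U=1$, and it follows from \eqref{eq:allowance}.

Finally, suppose that $I_0$ falls under Case~\ref{case:other}. We have $V+1\le\frac32\max\{2,V\}$ and $\beta_1\log\frac32<\gamma$. So \eqref{eq:N3} and \eqref{eq:allowance} give
\[2-A\log\Phi(V)\le\beta_1\log(V+1)+\beta_2\log V\le a+\gamma,\]
and again $D(I_0)\le a$. This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\section{Bounding \texorpdfstring{$C(P)$}{C(P)}}\label{sec:det}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Keep the order of insertion, and change the rounds as follows. If some cut of $I$ leaves mass at most $m/\varphi$ on each side, make that cut. Otherwise separate the pivot from the rest of $I$. This takes one comparison if the pivot is an end of $I$, and two if it is not.

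In the second situation we have $M^-,M^+<m/\varphi^2$. Indeed, if $M^-\ge m/\varphi^2$, then the cut below the pivot leaves masses $M^-\le m/2$ and $m-M^-\le m/\varphi$. The argument for $M^+$ is the same.

So each round lowers $\log_\varphi M(I)$ by at least the number of comparisons it makes, except possibly a last round that isolates $j$ as the pivot. Recall that $V\le w$. By Lemma~\ref{lem:mass} and the bound \eqref{eq:Phi} for $\Phi$, the shortfall in that last round is at most
\[\max\Big\{0,\ 1-\log_\varphi\Big(1+\frac1w\Big),\ 2-2\log_\varphi\Big(1+\frac1{\sqrt{2w}}\Big)\Big\}.\]
By \eqref{eq:N5}, this is at most $\frac38\log w$. Hence inserting $x_{t+1}$ takes at most $\log_\varphi(1/p_{t+1})+\frac38\log w_{t+1}$ comparisons. Summing with \eqref{eq:budget} and \eqref{eq:information} gives
\[C(P)\le\Big(\frac1{\log\varphi}+\frac38\Big)\log e(P)\le1.82\log e(P).\qedhere\]
\end{proof}

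\section{Further remarks}\label{sec:further}

\subsection{Optimal Constants}
The standard lower bound \cite{linial} applies to randomized algorithms too. Let $L_n$ be the poset on $z_1,\ldots,z_n$ in which $z_i<z_k$ exactly when $k\ge i+2$. Then $e(L_n)$ is a Fibonacci number and is at most $\varphi^n$. On the input $z_1,\ldots,z_n$, an algorithm that never errs must compare every consecutive pair, since exchanging that pair alone gives another linear extension. So $R(L_n)\ge n-1$. Taking the supremum over all posets that are not chains, we now have
\[1.4404\ldots=\frac1{\log\varphi}\le\sup_P\frac{R(P)}{\log e(P)}\le1.65.\]

Our constants are not fully optimized. However, the proof charges each insertion for its own worst case, and we do not expect such an analysis to reach the lower bound.

\subsection{Conjectures and Further Questions}
The following weakening of Conjecture~\ref{conj:golden} would already determine the supremum above.

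\begin{conjecture}
Every finite poset satisfies $R(P)\le\log_\varphi e(P)$.
\end{conjecture}

Randomness enters our proof only in the search within a single insertion. The order of insertion and the inequalities of Section~\ref{sec:slots} do not use it.

\begin{question}
Does $C(P)\le1.65\log e(P)$ hold for every finite poset? Can Conjecture~\ref{conj:golden} be achieved by an insertion sort whose order of insertion depends only on $P$?
\end{question}

\appendix
\section{Numerical Computations}\label{app}

\subsection{Two-Term Inequalities}
Let $0<q<p$. The function $p\log(1+1/z)+q\log z$ on $z>0$ is smallest at $z=(p-q)/q$, where it equals
\[\mu(p,q)=q\log\frac pq+(p-q)\log\frac p{p-q}.\]
Inequalities \eqref{eq:N1} and \eqref{eq:N2} follow from
\[\mu(1.37,0.28)=1.0009\ldots,\qquad\mu(1.16,0.49)=1.1397\ldots.\]

Next, $1/\log\varphi>1.44$, and $\mu(2.88,0.75)=2\mu(1.44,0.375)=2.382\ldots$. Taking $z=w$ and then $z=\sqrt{2w}$, we find that for $w\ge1$,
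\begin{equation}\label{eq:N5}
\log_\varphi\Big(1+\frac1w\Big)+\frac38\log w\ge1,\qquad2\log_\varphi\Big(1+\frac1{\sqrt{2w}}\Big)+\frac38\log w\ge2.38-\frac38>2.
\end{equation}

The left side of \eqref{eq:N4} is convex in $\alpha$. Its minimum is at $1+\alpha=A/\ln2=1.6735\ldots$, and equals $0.1317\ldots>\gamma$. We also used $1-A\log\frac85-\gamma=0.0884\ldots$ and $\beta_1\log\frac32=0.1228\ldots$.

\subsection{The Inequality for \texorpdfstring{$\Phi$}{Phi}}
Put $f_k(z)=1+\frac1k+\frac{k+1}{2z}$. By the AM--GM inequality, $f_k(z)\ge(1+1/\sqrt{2z})^2$ for every $k$. Also $\frac53+\frac4{3z}\ge f_2(z)$ for $z\ge1$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(z)\ge\Big(1+\frac1{\sqrt{2z}}\Big)^2.
\end{equation}
For $z\le6$ and $k\ge3$ we have $f_{k+1}(z)-f_k(z)=\frac1{2z}-\frac1{k(k+1)}\ge0$. So on $[1,6]$, the function $\Phi$ is the smaller of $\frac53+\frac4{3z}$ and $f_3(z)=\frac43+\frac2z$.

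To prove \eqref{eq:N3}, it now suffices to show that
\[h=A\log f(z)+\beta_1\log(z+1)+\beta_2\log z\ge2\]
for each of the three functions $f$ in the table below, on the stated range. Each $f$ is a sum of powers of $z$ with positive coefficients. Hence $h$ is a convex function of $\log z$, and it lies above its tangent at any point $z_0$. The slope is taken with respect to $\log z$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
f(z)&\text{range}&z_0&f(z_0)&h(z_0)&\text{slope at }z_0\\\hline
\frac53+\frac4{3z}&z\ge1&\frac32&\frac{23}9&2.0116\ldots&0.0025\ldots\\
\frac43+\frac2z&z\ge1&\frac{13}5&\frac{82}{39}&2.0177\ldots&0.0072\ldots\\
(1+1/\sqrt{2z})^2&z\ge6&8&\frac{25}{16}&2.2525\ldots&0.2346\ldots
\end{array}
\]
All three slopes are positive, so each tangent is smallest at the left end of its range. There the three tangents exceed $2.01$, $2.007$ and $2.15$, respectively. This proves \eqref{eq:N3} and completes the proof of Lemma~\ref{lem:numbers}.

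\begin{thebibliography}{99}

\bibitem{aguilera} A. Aguilera. A gap above one third in the balance constants of finite posets. arXiv:2612.27594, 2026.

\bibitem{acpp} M. Aires, S. H. Chan, I. Pak, and G. Panova. Breaking the infinite barrier in the $\frac13$--$\frac23$ conjecture. arXiv:2609.30888, 2026.

\bibitem{bft} G. R. Brightwell, S. Felsner, and W. T. Trotter. Balancing pairs and the cross product conjecture. \emph{Order}, 12:327--349, 1995.

\bibitem{bz} M. V. Burnashev and K. Sh. Zigangirov. An interval estimation problem for controlled observations. \emph{Problemy Peredachi Informatsii}, 10(3):51--61, 1974.

\bibitem{cfjjm} J. Cardinal, S. Fiorini, G. Joret, R. M. Jungers, and J. I. Munro. Sorting under partial information (without the ellipsoid algorithm). \emph{Combinatorica}, 33:655--697, 2013.

\bibitem{cp} S. H. Chan and I. Pak. Correlation inequalities for linear extensions. \emph{Adv. Math.}, 458, 2024.

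\bibitem{fishburn} P. C. Fishburn. A correlational inequality for linear extensions of a poset. \emph{Order}, 1:127--137, 1984.

\bibitem{fredman} M. L. Fredman. How good is the information theory bound in sorting? \emph{Theoret. Comput. Sci.}, 1:355--361, 1976.

\bibitem{gupta} A. Gupta. Balance constants, majority cycles, and the Gold Partition Conjecture through fourteen elements. arXiv:2607.23926, 2026.

\bibitem{hrr} I. van der Hoog, E. Rotenberg, and D. Rutschmann. Simpler optimal sorting from a directed acyclic graph. arXiv:2407.21591, 2024.

\bibitem{ks} J. Kahn and M. Saks. Balancing poset extensions. \emph{Order}, 1:113--126, 1984.

\bibitem{kislitsyn} S. S. Kislitsyn. Finite partially ordered sets and their corresponding permutation sets. \emph{Math. Notes}, 4:798--801, 1968.

\bibitem{linial} N. Linial. The information-theoretic bound is good for merging. \emph{SIAM J. Comput.}, 13:795--801, 1984.

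\bibitem{pec06} M. Peczarski. The Gold Partition Conjecture. \emph{Order}, 23:89--95, 2006.

\bibitem{pec08} M. Peczarski. The Gold Partition Conjecture for 6-thin posets. \emph{Order}, 25:91--103, 2008.

\bibitem{sah} A. Sah. Improving the $\frac13-\frac23$ conjecture for width two posets. \emph{Combinatorica}, 41:99--126, 2021.

\end{thebibliography}

\end{document}
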